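\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\di}{{\rm d}}
\newcommand{\db}{\bar\partial}
\newcommand{\jx}{\langle x\rangle}

\title{On carrier cones of analytic functionals with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smirnov [arXiv:0811.1342] proved that carrier cones are preserved by the embedding of the Gelfand--Shilov space $S^{\prime0}_\alpha(\R^k)$, $\alpha>1$, in the space $\U(\R^k)$ of Fourier transforms of hyperfunctions. We show that the weight $|x|^{1/\alpha}$ can be replaced with any nonnegative function, or any Roumieu or Beurling family of such functions, for which a nonzero test function exists. When the generalized function spaces are defined by gluing over proper cones, the result holds for all weights of at most linear growth, including quasianalytic weights and weights of variable sign. We also construct a conic partition of unity in $\U(\R^k)$ that preserves all the embedded classes at once. In contrast, the result fails for $S^{\prime\beta}_\alpha(\R^k)$ whenever $0<\beta<1$: the minimal carrier cone of a finite measure can be an arbitrary nondecreasing function of $\beta$.
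\end{abstract}

\section{Introduction}\label{s1}

A generalized function whose test functions are all entire cannot be given a support in the usual way. For the Gelfand--Shilov spaces $S^\beta_\alpha(\R^k)$ with $0\le\beta<1$ \cite{GS}, a substitute was found by Soloviev \cite{Sol1,Sol2}. One associates a larger test function space $S^\beta_\alpha(K)$ with each closed cone $K$, and calls $K$ a \emph{carrier cone} of a functional if the latter extends continuously to that space.

Smirnov \cite{AIM} took this construction to the endpoint $\beta=0$, $\alpha=1$. Although $S^0_1(\R^k)=\{0\}$, the duals of the spaces $S^0_1(K)$ over proper cones can be glued into a space $\U(\R^k)$ of \emph{ultrafunctionals}, which is the Fourier transform of the space of Sato's hyperfunctions. The main theorem of \cite{Sm} states that, for $\alpha>1$, the canonical mapping $\varepsilon^\alpha\colon S^{\prime0}_\alpha(\R^k)\to\U(\R^k)$ is injective and does not change carrier cones. Its proof uses a two-sided plurisubharmonic approximation of the particular weight $|x|^{1/\alpha}$. Here we replace this weight with an arbitrary \emph{scale} $w$, that is, a single function on $\R^k$ or an ordered family of functions, and prove the following.

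\begin{thm}\label{t1}
Let $w$ be a scale of nonnegative functions such that $S^0_w(\R^k)\ne\{0\}$. Then the canonical mapping $\varepsilon^w\colon S^{\prime0}_w(\R^k)\to\U(\R^k)$ is well defined and injective, and every $u\in S^{\prime0}_w(\R^k)$ has the same carrier cones as $\varepsilon^wu$.
\end{thm}

The weights need not be radial, monotone in $|x|$, subadditive, or even measurable, and no bound on their growth is assumed.

We now give the definitions. The norm $|\cdot|$ is Euclidean, and $x,y$ denote the real and imaginary parts of $z\in\C^k$. Cones are nonempty, and $\delta_K(x)$ is the distance from $x$ to $K$. A closed cone $K$ is \emph{proper} if some linear functional is positive on $K\setminus\{0\}$. A \emph{conic neighborhood} of $K$ is a cone $W\supset K$ with $W\setminus\{0\}$ open. Constants denoted by $C$ or $C_j$ may change from line to line.

\begin{defn}\label{d1}
A \emph{scale} is a family $w=(w_{n,j})_{n,j\ge1}$ of real functions on $\R^k$ such that
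\[
w_{n+1,j}\le w_{n,j}\le w_{n,j+1},\qquad w_{n,1}(x)\ge-c_n(1+|x|)
\]
for some constants $c_n$. For a closed cone $K$, put
\[
d^K_n(x)=\max(n\delta_K(x)-|x|,0),\qquad
\sigma^{w,K}_{n,j}(z)=-w_{n,j}(x)+d^K_n(x)+n|y|.
\]
Let $E^w_n(K)$ consist of the entire functions $f$ such that, for every $j$, the function $|f|\exp(-\sigma^{w,K}_{n,j})$ is bounded and tends to zero at infinity. The suprema of these functions are the norms defining its topology. The space $S^0_w(K)$ is the inductive limit of the spaces $E^w_n(K)$. A functional in $S^{\prime0}_w(\R^k)$ is \emph{carried} by $K$ if it extends continuously to $S^0_w(K)$. The scale is \emph{nondegenerate} if the largest of these spaces, $S^0_w(\{0\})$, is nontrivial.
\end{defn}

The lower bound on $w_{n,1}$ keeps the test functions of exponential type. Recall that $S^\beta_\alpha(K)$ is the inductive limit, over $A,B>0$ and conic neighborhoods $W$ of $K$, of the Banach spaces of entire functions with the norms $\sup|f|e^{-\sigma}$, where
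\begin{equation}\label{gs}
\sigma(z)=-|x/A|^{1/\alpha}+(B\delta_W(x))^p+(B|y|)^p,\qquad p=1/(1-\beta).
\end{equation}
Given $B$ and $W$, we have $B\delta_W\le d^K_n$ for large $n$. Conversely, $d_n^K\le(n+1)\delta_W$ for $W=\{x:n\delta_K(x)<|x|\}\cup\{0\}$. Hence the scale $w_{n,j}(x)=|x/n|^{1/\alpha}$ gives exactly $S^0_\alpha(K)$. For $\alpha=1$, we denote this scale by $\mathbf 1$. The scale $j\log(1+|x|)$ gives the space $S^0$, whose dual is the Fourier transform of $\mathcal D'$. For a function $g\ge0$, the scales $g/n$ and $jg$ are of Roumieu and Beurling type. A constant scale $w_{n,j}=g$ is also allowed, so Theorem~\ref{t1} involves no loss in the weight.

The next definition is that of \cite{AIM} when $w=\mathbf 1$.

\begin{defn}\label{d2}
For a closed cone $K$, let $\U_w(K)$ be the algebraic inductive limit of the spaces $S^{\prime0}_w(M)$ over the proper closed cones $M\subset K$. Thus it is the quotient of their direct sum obtained by identifying each $u\in S^{\prime0}_w(M)$ with its restriction to $S^0_w(M')$ whenever $M\subset M'$. An element of $\U_w(\R^k)$ is \emph{carried} by $K$ if it lies in the canonical image of $\U_w(K)$. We write $\U=\U_{\mathbf 1}$.
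\end{defn}

We write $w\preceq v$ if for every $m$ there is an $n$ with the following property: for every $j$, the function $w_{n,j}-v_{m,j'}$ is bounded above for some $j'$. In this case $S^0_v(K)$ is continuously embedded in $S^0_w(K)$. Restriction of functionals induces the canonical mappings
\[
r^w_K\colon\U_w(K)\to S^{\prime0}_w(K),\qquad
e^{w,v}\colon\U_w(\R^k)\to\U_v(\R^k)\quad(w\preceq v).
\]
The growth conditions that we need are forced by nontriviality.

\begin{lem}\label{l1}
Let $w$ be a scale.
\begin{enumerate}
\item[{\rm A.}] It is nondegenerate if and only if there are $n$, $c\ge0$, and constants $C_j$ such that $w_{n,j}(x)\le c|x|+C_j$ for all $j$ and $x$. In this case, $S^0_w(M)\ne\{0\}$ for every proper closed cone $M$.
\item[{\rm B.}] If all $w_{n,j}$ are nonnegative and $S^0_w(\R^k)\ne\{0\}$, then $w\preceq\mathbf 1$.
\end{enumerate}
\end{lem}

Theorem~\ref{t1} will be derived from the following result, which covers all scales for which Definition~\ref{d2} produces a nonzero space.

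\begin{thm}\label{t2}
Let $w$ and $v$ be nondegenerate scales and $K$ be a closed cone.
\begin{enumerate}
\item[$1$.] The canonical mapping $\U_w(K)\to\U_w(\R^k)$ is injective. The mapping $r^w_K$ is bijective if and only if $S^0_w(K)\ne\{0\}$.
\item[$2$.] If $w\preceq v$, then $e^{w,v}$ is injective, and $u\in\U_w(\R^k)$ is carried by $K$ if and only if $e^{w,v}u$ is.
\end{enumerate}
\end{thm}

The mapping in Theorem~\ref{t1} is $\varepsilon^w=e^{w,\mathbf 1}(r^w_{\R^k})^{-1}$. For $w_{n,j}(x)=|x/n|^{1/\alpha}$, this is the definition of $\varepsilon^\alpha$ in \cite{Sm}. Theorem~\ref{t2} also applies to quasianalytic weights such as $|x|/\log(2+|x|)$, for which $S^0_w(\R^k)$ is trivial, and to negative weights such as $-n\log(1+|x|)$, which describe Fourier transforms of smooth functions. Taking $w=\mathbf 1$ and $v_{n,j}(x)=c|x|$ with $c>0$, we see that carrier cones are preserved even on passing from ultrafunctionals to functionals of exponential growth.

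By Theorem~\ref{t2}, all spaces $\U_w(K)$ with $w\preceq\mathbf 1$ can be regarded as subspaces of $\U(\R^k)$. Their elements can be decomposed by a procedure that depends neither on $w$ nor on $K$.

\begin{thm}\label{t3}
Let $P_1,\dots,P_r$ be closed cones whose interiors cover $\R^k\setminus\{0\}$. There are linear operators $T_1,\dots,T_r$ on $\U(\R^k)$ whose sum is the identity and such that
\[
T_l\,\U_w(K)\subset\U_w(K\cap P_l),\qquad l=1,\dots,r,
\]
for every closed cone $K$ and every scale $w\preceq\mathbf 1$.
\end{thm}

It is natural to ask whether the restriction $\beta=0$ can be removed as well. The answer is negative: the dependence of carrier cones on $\beta$ obeys no constraint other than monotonicity.

\begin{thm}\label{t4}
Let $(K_\beta)_{0\le\beta<1}$ be any nondecreasing family of closed cones. There is a finite nonnegative measure $u$ on $\R^k$ such that, for all $\alpha>1$ and $0\le\beta<1$, the carrier cones of $u$ as an element of $S^{\prime\beta}_\alpha(\R^k)$ are precisely the closed cones containing $K_\beta$.
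\end{thm}

For example, a measure can have $\R^k$ as its only carrier cone for every $\beta>0$, while its image in $\U(\R^k)$ is carried by $\{0\}$.

Apart from \cite{Sm}, the closest earlier result is Soloviev's theorem \cite{Sol3} that a functional on $S^0$ has the same carrier cones as its restriction to $S^0_\alpha$. That paper also treats the spaces $S^0_a$ defined by sequences. Together, \cite{Sm} and \cite{Sol3} give Theorem~\ref{t1} for $S^0_\alpha$ and $S^0$. The existence of minimal carrier cones for a broad class of increasing radial weights was proved in \cite{Sm2}. These works decompose test functions by solving $\db$-equations with weights adapted to the given space. We instead multiply representing measures by cutoff functions that do not depend on the space, and so obtain an independent proof of the theorem of \cite{Sm} as well.

Several of our tools have precedents. The representation of functionals by measures on $\C^k$ is that of Ehrenpreis \cite{Ehr}, and it was applied to hyperfunctions by Liess. Taking quotients by the image of $\db$ is a classical way to describe analytic functionals and hyperfunctions (cf.\ \cite{Tsuno,HIS}). Conic cutoffs with exponentially small errors go back to Andersson \cite{And}; for symbols that are holomorphic up to such errors, see \cite{Kom}. Upper envelopes of translates, which appear in Lemma~\ref{l4}, were used in \cite{Sol3,Sm2}.

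In Section~\ref{s2}, we realize the functionals of all classes in a single space of sequences of measures. In Section~\ref{s3}, we construct the cutoffs and let them act on this space. Theorems~\ref{t1}--\ref{t3} are deduced in Section~\ref{s4}, and Theorem~\ref{t4} is proved in Section~\ref{s5}.

\section{Representation by measures}\label{s2}

Lemma~\ref{l1} is proved at the end of this section using only Lemma~\ref{l4}. It allows us to normalize nondegenerate scales as follows. Replacing the rows $w_{n,\cdot}$ with small $n$ by a later row, we can assume that
\begin{equation}\label{norm}
-c_n(1+|x|)\le w_{n,j}(x)\le c|x|+C_j\qquad\text{for all }n,j.
\end{equation}
We can also replace each $w_{n,j}$ with its upper semicontinuous envelope. Indeed, for continuous $h$, this does not change the supremum of $|h|\exp(-\sigma^{w,K}_{n,j})$ over any open set. Neither operation affects the spaces $S^0_w(K)$, and both preserve the relation $w\preceq v$. Except in the proof of Lemma~\ref{l1}, all scales in Sections~\ref{s2}--\ref{s4} are nondegenerate and normalized in this way.

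In these sections, a measure means a complex Radon measure on $\C^k$. Let $M^w_n(K)$ be the space of measures $\mu$ such that $\exp(\sigma^{w,K}_{n,j})$ is $|\mu|$-integrable for some $j$. These spaces decrease with $n$. For $L,R\ge0$, let $N(L,R)$ be the space of measures $\nu$ for which there is a $k$-tuple of measures $\omega$ satisfying
\begin{equation}\label{pot}
\int h\,\di\nu=\int\db h\cdot\di\omega\quad(h\in C^1_c(\C^k)),\qquad
\int e^{-L|x|+R|y|}\,\di|\omega|<\infty.
\end{equation}
Here $\db h=(\partial h/\partial\bar z_1,\dots,\partial h/\partial\bar z_k)$. The spaces $N(L,R)$ increase with $L$ and decrease with $R$.

\begin{defn}\label{d3}
A sequence of measures $(\mu_n)$ is
\begin{itemize}
\item \emph{negligible} if there is an $L$ such that, for every $R$, we have $\mu_n\in N(L,R)$ for all large $n$;
\item \emph{stable} if $(\mu_{n+1}-\mu_n)$ is negligible;
\item \emph{of type} $(w,K)$ if, for every $m$, we have $\mu_n\in M^w_m(K)$ for all large $n$.
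\end{itemize}
Let $\V$ be the quotient of the space of stable sequences by its subspace of negligible sequences. Let $\V_w(K)\subset\V$ consist of the classes having a representative of type $(w,K)$.
\end{defn}

If $K\subset K'$ and $w\preceq v$, a sequence of type $(w,K)$ is also of type $(v,K')$, so $\V_w(K)\subset\V_v(K')$. The main result of this section is the following.

\begin{thm}\label{t5}
Let $K$ be a closed cone. For $\xi\in\V_w(K)$ with a representative $(\mu_n)$ of type $(w,K)$, put
\[
(\pi^w_K\xi)(f)=\lim_{n\to\infty}\int f\,\di\mu_n,\qquad f\in S^0_w(K).
\]
This defines a linear mapping $\pi^w_K\colon\V_w(K)\to S^{\prime0}_w(K)$, which is bijective if $S^0_w(K)\ne\{0\}$.
\end{thm}

We derive it from two lemmas.

\begin{lem}\label{l2}
Let $a,L\ge0$, $R\ge a+20(a+L)$, and $\nu\in N(L,R)$. If an entire function $f$ is $|\nu|$-integrable and $|f(z)|\le Ce^{a|z|}$, then $\int f\,\di\nu=0$.
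\end{lem}

\begin{lem}\label{l3}
If $S^0_w(K)\ne\{0\}$, there are $L$ and $n_0$ such that, for $n\ge n_0$, every $\nu\in M^w_n(K)$ annihilating $E^w_n(K)$ belongs to $N(L,n-n_0)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t5}]
Fix $m$. Functions in $E^w_m(K)$ are $O(e^{a|z|})$ with a common $a$, and they are integrable with respect to all measures in $M^w_m(K)$. By Lemma~\ref{l2}, all but finitely many terms of a negligible sequence of type $(w,K)$ annihilate $E^w_m(K)$. Apply this to $(\mu_{n+1}-\mu_n)$ and to the difference of two representatives of type $(w,K)$. We find that all $\mu_n$ with large $n$ define the same continuous functional on $E^w_m(K)$, and that this functional depends only on $\xi$. Thus $\pi^w_K$ is well defined.

Suppose $S^0_w(K)\ne\{0\}$. If $\pi^w_K\xi=0$, then for every $m\ge n_0$, Lemma~\ref{l3} gives $\mu_n\in N(L,m-n_0)$ for large $n$. Hence $\xi=0$.

Now let $u\in S^{\prime0}_w(K)$. On $E^w_n(K)$, we have $|u(f)|\le C\sup|f|e^{-\sigma}$, where $\sigma=\sigma^{w,K}_{n,j}$ for some $j$. By the Hahn--Banach theorem, $u$ extends with this bound to the space of continuous functions $h$ for which $he^{-\sigma}$ vanishes at infinity. Compactly supported functions are dense in this space, and $\sigma$ is locally bounded and lower semicontinuous. By the Riesz theorem, the extension is therefore given by a measure $\mu_n\in M^w_n(K)$. Since $\mu_{n+1}-\mu_n\in M^w_n(K)$ annihilates $E^w_n(K)$, the sequence $(\mu_n)$ is stable by Lemma~\ref{l3}. Its class is mapped to $u$.
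\end{proof}

The following notation is used here and in Section~\ref{s3}. Put
\[
\jx=(1+|x|^2)^{1/2},\qquad \Omega=\{z:|y|<\jx/10\},\qquad q(z)=(1+z_1^2+\dots+z_k^2)^{1/2}.
\]
On $\Omega$, the expression under the last root differs from $\jx^2$ by at most $|y|^2+2|x||y|\le\jx^2/4$. The principal branch of $q$ is thus holomorphic on $\Omega$ and satisfies
\begin{equation}\label{q}
|q(z)-\jx|\le\jx/4.
\end{equation}
We also fix a smooth function $\theta_0\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$.

\begin{proof}[Proof of Lemma~\ref{l2}]
Let $\omega$ be as in \eqref{pot}. The identity in \eqref{pot} holds for every $h\in C^1$ such that $h\in L^1(|\nu|)$ and $h,\db h\in L^1(|\omega|)$: apply it to $\theta_0(|z|/r)h(z)$ and let $r\to\infty$. The function $f$ need not belong to $L^1(|\omega|)$, and we circumvent this by analytic continuation.

The function $\theta(z)=\theta_0(20|y|/\jx)$ is supported in $\Omega$ and has bounded gradient. On the support of $1-\theta$, we have $|x|\le20|y|$, and hence $|f|\le Ce^{-L|x|+R|y|}$. Taking $h=(1-\theta)f$, we obtain
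\begin{equation}\label{outer}
\int(1-\theta)f\,\di\nu=-\int f\,\db\theta\cdot\di\omega.
\end{equation}
By \eqref{q}, $|e^{-tq}|\le1$ on $\Omega$ when $|\arg t|\le\pi/4$. Consequently,
\[
F(t)=\int\theta fe^{-tq}\,\di\nu-\int fe^{-tq}\,\db\theta\cdot\di\omega
\]
is continuous in this closed sector and holomorphic inside it. For real $t\ge2(a+L)$, the function $h=\theta fe^{-tq}$ is $O(e^{-L|x|+a|y|})$, so \eqref{pot} applies to it and gives $F(t)=0$. Hence $F(0)=0$. Together with \eqref{outer}, this proves the lemma.
\end{proof}

For Lemmas~\ref{l3} and~\ref{l1}, we convert a single test function into a plurisubharmonic function with a linear lower bound.

\begin{lem}\label{l4}
Let $g\not\equiv0$ be entire, $|g(z)|\le Ce^{a|z|}$, and $b>a\ge0$. Then
\[
\gamma(z)=\sup_{t\in\R^k}\bigl(\log|g(z+it)|-b|t|\bigr)
\]
is continuous and plurisubharmonic, and there are $L_0,C\ge0$ such that
\begin{align}
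\gamma(z)&\ge-L_0(1+|x|)-b|y|,\label{low}\\
\gamma(z')&\le\gamma(x)+b|y|+C\quad\text{if }|z'-z|\le(2+|z|)^{-1}.\label{loc}
\end{align}
If, moreover, $|g(z)|\le e^{b|y|}$, then $\gamma(x)=o(|x|)$ as $|x|\to\infty$ in $\R^k$.
\end{lem}

\begin{proof}
The function $t\mapsto g(z+it)e^{-b|t|}$ is bounded, is not identically zero, and depends continuously on $z$ in the supremum norm. Thus $\gamma$ is finite and continuous. Being a supremum of plurisubharmonic functions, it is then plurisubharmonic. Clearly,
\[
\gamma(z)\le A(1+|z|),\qquad|\gamma(z)-\gamma(x)|\le b|y|
\]
for some $A>0$. Let $x'=x+se$, where $e\in\R^k$ is a unit vector and $0\le s<r$. Consider $\zeta\mapsto\gamma(x+\zeta e)$ in the half-disk $|\zeta|<r$, $\operatorname{Re}\zeta>0$. This subharmonic function is at most $\gamma(x)+br$ on the diameter and at most $A(1+|x|+r)$ on the arc. The harmonic measure of the arc is $\frac4\pi\operatorname{Re}\arctan(\zeta/r)$, so
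\begin{equation}\label{two}
\gamma(x')\le(1-H)(\gamma(x)+br)+HA(1+|x|+r),\qquad H=\frac4\pi\arctan\frac{|x'-x|}{r}.
\end{equation}
For $x\ne0$, the choice $x'=0$, $r=2|x|$ gives $\gamma(x)\ge-L_0(1+|x|)$, and \eqref{low} follows. Next take $r=1$ and $|x'-x|\le(2+|x|)^{-1}$. Then $H\le2/(2+|x|)$, and \eqref{two} and \eqref{low} give $\gamma(x')\le\gamma(x)+C$. This implies \eqref{loc}.

If $|g(z)|\le e^{b|y|}$, then $\gamma(z)\le b|y|$. For a real unit vector $e$, the function $\gamma(\zeta e)-b\operatorname{Im}\zeta$ is nonpositive and subharmonic in the upper half-plane, and hence is dominated by its Poisson integral. At $\zeta=i$, this yields
\[
\frac1\pi\int_\R\frac{|\gamma(te)|}{1+t^2}\,\di t\le2b-\gamma(0).
\]
Integrating over $e$, we get
\begin{equation}\label{logint}
\int_{|x|>1}|\gamma(x)|\,|x|^{-k-1}\,\di x<\infty.
\end{equation}
Fix $\epsilon>0$ and suppose that $|x|\ge2$ and $\gamma(x)\le-\epsilon|x|$. By \eqref{two} with $r=\epsilon|x|/(2b)$, we have $\gamma(x')\le-\epsilon|x|/4$ on the ball $|x'-x|\le\epsilon'|x|$, where $0<\epsilon'<1/2$ is independent of $x$. The contribution of this ball to \eqref{logint} is bounded below by a positive constant independent of $x$. The set of such $x$ must therefore be bounded. The lemma is proved.
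\end{proof}

\begin{proof}[Proof of Lemma~\ref{l3}]
We use H\"ormander's theorem \cite[Theorem~4.4.2]{Hor}: if $\varphi$ is plurisubharmonic on $\C^k$ and $\eta$ is a $\db$-closed $(0,1)$-form with $|\eta|e^{-\varphi}\in L^2$, then $\db\psi=\eta$ has a solution $\psi\in L^2_{\rm loc}$ such that
\begin{equation}\label{hor}
\|\psi e^{-\varphi}(1+|z|^2)^{-1}\|_{L^2}\le\|\eta e^{-\varphi}\|_{L^2}.
\end{equation}
We also use the interior estimate
\begin{equation}\label{int}
|\psi(z)|\le C\bigl(\rho^{-k}\|\psi\|_{L^2(D)}+\rho\sup\nolimits_D|\db\psi|\bigr),\qquad\psi\in C^1(\C^k),
\end{equation}
where $D$ is the ball of radius $\rho$ centered at $z$ and $C$ depends only on $k$. It follows from the Bochner--Martinelli formula applied to $\theta_0(2|\cdot-z|/\rho)\psi$.

Write $\sigma_{n,j}=\sigma^{w,K}_{n,j}$. Multiplying a nonzero element of $S^0_w(K)$ by $\prod_{l=1}^k(z_l^{-1}\sin z_l)^{k+3}$, we obtain an entire function $g\not\equiv0$ and an $m$ such that
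\[
|g(z)|\le C_j(1+|x|)^{-k-3}e^{\sigma_{m,j}(z)}\qquad\text{for all }j.
\]
Apply Lemma~\ref{l4} to $g$ with a sufficiently large $b\ge m$. Then
\begin{equation}\label{gam}
e^{\gamma(x)}\le C_j(1+|x|)^{-k-3}e^{\sigma_{m,j}(x)},\qquad x\in\R^k.
\end{equation}
Put $L=L_0+1$ and choose an integer $n_0\ge2b+2$. Let $n\ge n_0$, $R=n-n_0$, and let $\nu$ be as in the statement.

Take $h\in C^1_c(\C^k)$ with $|\db h|\le e^{-L|x|+R|y|}$. The constants below are independent of $h$. The function $\varphi=\gamma+(R+b+1)|y|$ is plurisubharmonic, and \eqref{low} gives $|\db h|e^{-\varphi}\le e^{L_0-|x|-|y|}$. Let $\psi$ solve $\db\psi=\db h$ with the bound \eqref{hor}. After changing $\psi$ on a null set, $h-\psi$ is entire, so $\psi\in C^1$. Using \eqref{int} with $\rho=(2+|z|)^{-1}$, and then \eqref{loc} and \eqref{gam}, we obtain
\[
|\psi(z)|\le C(1+|z|)^{k+2}e^{\gamma(x)+(R+2b+1)|y|}\le C_j(1+|z|)^{-1}e^{\sigma_{n,j}(z)}
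\]
for every $j$. Thus $h-\psi\in E^w_n(K)$, and $|\int h\,\di\nu|=|\int\psi\,\di\nu|\le C$. By homogeneity,
\[
\Bigl|\int h\,\di\nu\Bigr|\le C\sup|\db h|e^{L|x|-R|y|},\qquad h\in C^1_c(\C^k).
\]
The Hahn--Banach and Riesz theorems now provide an $\omega$ satisfying \eqref{pot}. The lemma is proved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l1}]
Let $g\in E^w_n(K)$ be nonzero, and apply Lemma~\ref{l4} with a sufficiently large $b\ge n$. The definition of $\gamma$ gives
\[
w_{n,j}(x)\le-\gamma(x)+d_n^K(x)+C_j.
\]
For $K=\{0\}$, this and \eqref{low} yield the bound in A. Under the hypotheses of B, take $K=\R^k$ and normalize $g$ so that $|g(z)|\le e^{n|y|}$. Then $d_n^K=0$ and $\gamma(x)=o(|x|)$, whence $w\preceq\mathbf 1$.

Finally, suppose that the bound in A holds, and let $M$ be a proper closed cone. Choose a linear functional $\ell$ with $\ell(x)\ge(c+2)|x|$ on $M$. Then $\ell(x)\ge(c+2)|x|-C\delta_M(x)$ on $\R^k$, so $-\ell(x)\le-(c+1)|x|+d^M_m(x)$ for large $m$. Hence $e^{-\ell(x)-i\ell(y)}$ belongs to $S^0_w(M)$.
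\end{proof}

\section{Conic partitions of unity}\label{s3}

This section establishes the two properties of the subspaces $\V_w(K)$ on which our results rest. Note that the scales in Statement~1 need not be comparable.

\begin{thm}\label{t6}
\leavevmode
\begin{enumerate}
\item[$1$.] For any scales $w,v$ and any closed cone $K$, we have $\V_w(\R^k)\cap\V_v(K)\subset\V_w(K)$.
\item[$2$.] Let $P_1,\dots,P_r$ be closed cones whose interiors cover $\R^k\setminus\{0\}$. There are linear operators $T_l$ on $\V$ whose sum is the identity and such that $T_l\V_w(K)\subset\V_w(K\cap P_l)$ for all $w$, $K$, and $l$.
\end{enumerate}
\end{thm}

Call a function $h$ on $\C^k$ \emph{flat over} $A\subset\R^k$ if for every $p>0$ there are $B$ and $C$ such that
\[
|h(z)|\le Ce^{-p|x|+B|y|},\qquad x\in A,\ y\in\R^k.
\]
A \emph{multiplier} is a function $\chi\in C^1(\C^k)$ such that $|\chi|\le Ce^{B|y|}$ for some $B,C$ and $\db\chi$ is flat over $\R^k$. Multipliers form an algebra containing the constants. The analytic core of Theorem~\ref{t6} is the next lemma, whose proof we postpone to the end of the section.

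\begin{lem}\label{l5}
If $A_0$ and $A_1$ are closed cones with $A_0\cap A_1=\{0\}$, there is a multiplier $\chi$ such that $\chi$ is flat over $A_0$ and $1-\chi$ is flat over $A_1$.
\end{lem}

Call a sequence of measures $(\mu_n)$ \emph{small} if, for every $m$, we have $\int e^{m|z|}\,\di|\mu_n|<\infty$ for all large $n$. By \eqref{norm}, this is equivalent to being of type $(w,\{0\})$, whatever the scale $w$. In particular, a small sequence is of every type $(w,K)$.

\begin{lem}\label{l6}
Let $\chi$ be a multiplier.
\begin{enumerate}
\item[{\rm A.}] If $\chi$ is flat over the complement of a closed cone $P$ and $(\mu_n)$ is of type $(w,K)$, then $(\chi\mu_n)$ is of type $(w,K\cap P)$.
\item[{\rm B.}] For any $L$ and $m$, there is an $R$ with the following property: if $\nu\in N(L,R)$, then $\chi\nu-\kappa\in N(L,m)$ for some measure $\kappa$ with $\int e^{m|z|}\,\di|\kappa|<\infty$. In particular, the product of $\chi$ and a negligible sequence is the sum of a negligible sequence and a small one.
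\item[{\rm C.}] If $(\mu_n)$ is stable, there is a small sequence $(\tau_n)$ such that $(\chi\mu_n+\tau_n)$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
A. Fix $m$. We claim that, for sufficiently large $m'\ge m$,
\begin{equation}\label{mult}
|\chi(z)|\exp\bigl(d_m^{K\cap P}(x)+m|y|\bigr)\le C\exp\bigl(d^K_{m'}(x)+m'|y|\bigr).
\end{equation}
Since $d_m^{K\cap P}(x)\le m|x|$, flatness gives \eqref{mult} for $x\notin P$. Outside the closed cone $Z=\{x:m\delta_{K\cap P}(x)\ge|x|\}$, it holds because $d_m^{K\cap P}$ vanishes. The remaining cone $Z\cap P$ meets $K$ only at the origin. By compactness, $\delta_K(x)\ge\epsilon|x|$ on it for some $\epsilon>0$, so $d^K_{m'}(x)\ge m|x|$ there for large $m'$. This proves \eqref{mult}. As $w_{m',j}\le w_{m,j}$, it follows that $\chi M^w_{m'}(K)\subset M^w_m(K\cap P)$.

B. Let $\omega$ satisfy \eqref{pot} and put $\kappa=\db\chi\cdot\omega$. Applying \eqref{pot} to $\chi h$, we get
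\[
\int h\,\di(\chi\nu-\kappa)=\int\db h\cdot\di(\chi\omega),\qquad h\in C^1_c(\C^k).
\]
For large $R$, we have $|\chi|e^{m|y|}\le Ce^{R|y|}$ and $|\db\chi|e^{m|z|}\le Ce^{-L|x|+R|y|}$. This proves the first assertion. For the second, apply the first to the $n$th term of the sequence, for large $n$, with $m=m_n$ tending to infinity sufficiently slowly.

C. We use the Mittag-Leffler procedure. By B, there is a small sequence $(\kappa_n)$ such that $(\chi(\mu_{n+1}-\mu_n)-\kappa_n)$ is negligible. After replacing finitely many $\kappa_n$ with zero, we can find a nondecreasing sequence $m_n\to\infty$ of nonnegative numbers with $\int e^{m_n|z|}\,\di|\kappa_n|<\infty$ for all $n$. Write $\kappa_n=\kappa_n'+\kappa_n''$, where $\kappa'_n$ has compact support and $\int e^{m_n|z|}\,\di|\kappa''_n|\le2^{-n}$. The measures
\[
\tau_n=\sum_{l\ge n}\kappa''_l-\sum_{l<n}\kappa'_l
\]
satisfy $\int e^{m_n|z|}\,\di|\tau_n|<\infty$ and $\tau_{n+1}-\tau_n=-\kappa_n$. The lemma is proved.
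\end{proof}

\begin{proof}[Proof of Theorem~\ref{t6}]
1. Let $\xi\in\V$ have representatives $(\mu_n)$ of type $(w,\R^k)$ and $(\lambda_n)$ of type $(v,K)$. Let $L$ be as in Definition~\ref{d3} for the negligible sequence $(\mu_n-\lambda_n)$. Fix $m$, and let $\chi$ be given by Lemma~\ref{l5} for
\[
A_0=\{x:m\delta_K(x)\ge|x|\},\qquad A_1=\{x:2m\delta_K(x)\le|x|\}.
\]
The following three statements hold for all large $n$.

First, $\chi\mu_n\in M^w_m(K)$. Indeed, $d_m^K$ vanishes outside $A_0$ and is at most $m|x|$, so $|\chi|e^{d^K_m}\le Ce^{B|y|}$ for some $B$ and $C$. Thus $\chi M^w_{m'}(\R^k)\subset M^w_m(K)$ for large $m'$.

Second, $(1-\chi)\lambda_n\in M^w_m(K)$. Indeed, $1-\chi$ is flat over the complement of $P=\{x:2m\delta_K(x)\ge|x|\}$, and $K\cap P=\{0\}$. By Lemma~\ref{l6}(A), the sequence $((1-\chi)\lambda_n)$ is of type $(v,\{0\})$, i.e., small.

Third, there is a $\kappa\in M^w_m(K)$ such that $(1-\chi)(\mu_n-\lambda_n)-\kappa\in N(L,m)$. This follows from \eqref{norm} and Lemma~\ref{l6}(B), with $m$ in that lemma taken sufficiently large.

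Choose such an $n=n_m\ge m$ and put $\tilde\mu_m=\chi\mu_n+(1-\chi)\lambda_n+\kappa$. Then
\[
\tilde\mu_m\in M^w_m(K),\qquad\mu_{n_m}-\tilde\mu_m\in N(L,m).
\]
Since $(\mu_n)$ is stable and the spaces $N(\cdot,\cdot)$ are linear, the sequence $(\mu_{n_m}-\mu_m)$ is negligible. Hence $(\tilde\mu_m)$ is a representative of $\xi$ of type $(w,K)$.

2. Choose closed cones $Q_l$ that cover $\R^k$ and satisfy $Q_l\setminus\{0\}\subset\operatorname{int}P_l$. By Lemma~\ref{l5}, there are multipliers $\phi_l$ such that $\phi_l$ is flat over $\R^k\setminus P_l$ and $1-\phi_l$ is flat over $Q_l$. Put
\[
\chi_l=\phi_l\prod_{s<l}(1-\phi_s)\quad(l<r),\qquad\chi_r=\prod_{s<r}(1-\phi_s).
\]
These multipliers add up to $1$, and each $\chi_l$ is flat over $\R^k\setminus P_l$. For $l=r$, this holds because $\R^k\setminus P_r\subset Q_1\cup\dots\cup Q_{r-1}$.

Let $\V_0\subset\V$ consist of the classes of small stable sequences. It is contained in every $\V_w(K)$. Given $\xi\in\V$ with a representative $(\mu_n)$, use Lemma~\ref{l6}(C) to choose a small $(\tau_n)$ such that $(\chi_l\mu_n+\tau_n)$ is stable. Let $\hat T_l\xi$ be the class of this sequence in $\V/\V_0$. By Lemma~\ref{l6}(B), the sequences resulting from two different choices differ by the sum of a negligible sequence and a small one. The difference is stable, so the small summand is stable too. Thus $\hat T_l\colon\V\to\V/\V_0$ is well defined and linear, and $\sum_l\hat T_l$ is the quotient mapping.

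For $l<r$, let $T_l$ be the composition of $\hat T_l$ with a linear right inverse of the quotient mapping, and put $T_r=\mathrm{id}-\sum_{l<r}T_l$. Then $T_l\xi$ represents $\hat T_l\xi$ for every $l$. If $\xi\in\V_w(K)$, we can take $(\mu_n)$ of type $(w,K)$. By Lemma~\ref{l6}(A), $(\chi_l\mu_n+\tau_n)$ is then of type $(w,K\cap P_l)$. Hence $T_l\xi\in\V_w(K\cap P_l)+\V_0=\V_w(K\cap P_l)$.
\end{proof}

It remains to construct the cutoff. We compose the error function with a holomorphic function that blows up at the two edges of a region separating $A_0$ from $A_1$.

\begin{proof}[Proof of Lemma~\ref{l5}]
By the Weierstrass approximation theorem, there is a real polynomial $F$ that is at most $-2$ on the unit vectors of $A_0$ and at least $2$ on those of $A_1$. By \eqref{q}, the function $\psi(z)=F(z/q(z))$ is holomorphic and bounded on $\Omega$, and $|\nabla q|\le C$ and $|\nabla\psi|\le C/\jx$ there. It is real on $\R^k$, and for large $|x|$, we have $\psi(x)<-1$ on $A_0$ and $\psi(x)>1$ on $A_1$. Put
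\[
\rho=\rho(x)=1-\psi(x)^2,\qquad Y=\{z:\rho(x)>0,\ |y|<2\epsilon\rho(x)^4\jx\}.
\]
For small $\epsilon>0$, we have $Y\subset\Omega$ and $|1-\psi(z)^2|\ge\rho/2$ on $Y$. The function
\[
s(z)=\frac{q(z)^{1/2}\psi(z)}{1-\psi(z)^2}
\]
is then holomorphic on $Y$ and satisfies $|\nabla s|\le C\rho^{-2}\jx^{-1/2}$, with $C$ independent of $\epsilon$. Integration along the segment from $x$ to $z$ gives $|s(z)-s(x)|^2\le2C^2\epsilon|y|$. We fix $\epsilon$ so small that
\begin{equation}\label{delta}
3|s(z)-s(x)|^2\le|y|,\qquad z\in Y.
\end{equation}

The entire function $\Phi(\zeta)=\pi^{-1/2}\int_{-\infty}^0e^{-(\zeta+t)^2}\di t$ satisfies $\Phi(\zeta)+\Phi(-\zeta)=1$ and $\Phi'(\zeta)=\pi^{-1/2}e^{-\zeta^2}$. For real $t$ and complex $\Delta$, we have $\operatorname{Re}(t+\Delta)^2\ge t^2/2-3|\Delta|^2$. In view of \eqref{delta}, it follows that, on $Y$,
\begin{equation}\label{erf}
|\Phi(\pm s(z))|\le\frac{e^{|y|}}{\sqrt\pi}\int_{-\infty}^{\pm s(x)}e^{-t^2/2}\,\di t,\qquad
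|\Phi'(s(z))|\le e^{|y|-s(x)^2/2}.
\end{equation}
Choose a smooth function $a\colon\R\to[0,1]$ equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[1/2,\infty)$. Put $\chi_0(z)=a(\psi(x))$ on $\C^k$ and $G=\Phi(s)-\chi_0$ on $Y$. By \eqref{erf}, $|G|\le3e^{|y|}$. Where $\rho<3/4$, we have $|\psi(x)|>1/2$, so $\chi_0$ is locally constant. At such points of $Y$, we have $s(x)^2\ge\jx/(4\rho^2)$. Moreover, $G=\Phi(s)$ if $s(x)<0$, and $G=-\Phi(-s)$ if $s(x)>0$. Therefore \eqref{erf} gives
\[
|G|+|\nabla G|\le C\rho^{-2}\exp\Bigl(|y|-\frac{\jx}{8\rho^2}\Bigr),\qquad z\in Y,\ \rho<3/4.
\]

Let $\vartheta(z)=\theta_0\bigl(|y|/(\epsilon\rho^4\jx)\bigr)$ where $\rho>0$. Then $|\nabla\vartheta|\le C\rho^{-4}$. Define $\chi=\chi_0+\vartheta G$, where the product is extended by zero outside $Y$. This product is smooth where $\rho\ne0$, and
\begin{equation}\label{edge}
|\vartheta G|+|\nabla(\vartheta G)|\le C\exp\Bigl(|y|-\frac{\jx}{9\rho^2}\Bigr),\qquad0<\rho<3/4.
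\end{equation}
As $\rho$ is smooth, \eqref{edge} shows that $\vartheta G$ is of class $C^1$ on $\C^k$, with zero gradient where $\rho\le0$. Thus $\chi\in C^1$ and $|\chi|\le4e^{|y|}$. For large $|x|$, we have $\chi=0$ over $A_0$ and $\chi=1$ over $A_1$, which gives the required flatness of $\chi$ and $1-\chi$.

Finally, given $p>0$, choose $0<\rho_0<3/4$ with $9p\rho_0^2\le1$. Where $\rho\le\rho_0$, the function $\chi_0$ is locally constant, and \eqref{edge} yields $|\db\chi|\le Ce^{-p|x|+|y|}$. Where $\rho>\rho_0$, we have
\[
\db\chi=(1-\vartheta)\db\chi_0+G\,\db\vartheta.
\]
This expression is $O(e^{|y|})$ and vanishes for $|y|<\epsilon\rho_0^4\jx$. It is therefore $O(e^{-p|x|+B|y|})$ with $B=1+p/(\epsilon\rho_0^4)$. Hence $\db\chi$ is flat over $\R^k$, and the lemma is proved.
\end{proof}

\section{Proof of Theorems~\ref{t1}, \ref{t2}, and \ref{t3}}\label{s4}

If $M$ is a proper closed cone, then $\pi^w_M$ is bijective by Lemma~\ref{l1}(A) and Theorem~\ref{t5}. For $K\subset K'$ and $w\preceq v$, the mappings $\pi$ transform the inclusion $\V_w(K)\subset\V_v(K')$ into the restriction of functionals, because the same representative can be used on both sides. We can thus identify $\U_w(K)$ with the inductive limit of the spaces $\V_w(M)$ over the proper closed cones $M\subset K$. Denote the image of $\xi\in\V_w(M)$ in this limit by $[\xi]_M$.

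\begin{lem}\label{l7}
The linear mapping $\Sigma^w_K\colon\U_w(K)\to\V_w(K)$ defined by $\Sigma^w_K[\xi]_M=\xi$ is bijective.
\end{lem}

\begin{proof}
Apply Statement~2 of Theorem~\ref{t6} to proper closed cones $P_1,\dots,P_r$ whose interiors cover $\R^k\setminus\{0\}$, and put
\[
\Lambda\xi=\sum_{l=1}^r[T_l\xi]_{K\cap P_l},\qquad\xi\in\V_w(K).
\]
Clearly, $\Sigma^w_K\Lambda\xi=\xi$. If $\xi\in\V_w(M)$ for a proper closed cone $M\subset K$, then $T_l\xi\in\V_w(M\cap P_l)$, and hence
\[
[T_l\xi]_{K\cap P_l}=[T_l\xi]_{M\cap P_l}=[T_l\xi]_M.
\]
Summing over $l$ gives $\Lambda\Sigma^w_K[\xi]_M=[\xi]_M$. Such elements span $\U_w(K)$, so $\Lambda$ is inverse to $\Sigma^w_K$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t2} and \ref{t3}]
Under the isomorphisms of Lemma~\ref{l7}, the mapping $\U_w(K)\to\U_w(\R^k)$ and the mapping $e^{w,v}$ become the inclusions $\V_w(K)\subset\V_w(\R^k)$ and $\V_w(\R^k)\subset\V_v(\R^k)$. They are therefore injective.

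The mapping $r^w_K$ becomes $\pi^w_K$, so it is bijective if $S^0_w(K)\ne\{0\}$, by Theorem~\ref{t5}. If $S^0_w(K)=\{0\}$, it is not injective, because $\V_w(K)$ contains $\V_w(\{0\})\simeq S^{\prime0}_w(\{0\})\ne\{0\}$.

The assertion about carrier cones now reads $\V_w(\R^k)\cap\V_v(K)=\V_w(K)$. One inclusion is Statement~1 of Theorem~\ref{t6}, and the other follows from $w\preceq v$. This proves Theorem~\ref{t2}.

Every scale $w\preceq\mathbf 1$ is nondegenerate. Theorem~\ref{t3} is thus obtained by restricting the operators of Theorem~\ref{t6} to their invariant subspace $\V_{\mathbf 1}(\R^k)\simeq\U(\R^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
For every closed cone $K$, the space $S^0_w(K)$ contains $S^0_w(\R^k)$ and is nontrivial. Hence $w$ is nondegenerate, and all mappings $r^w_K$ are bijective by Statement~1 of Theorem~\ref{t2}. It follows that $u\in S^{\prime0}_w(\R^k)$ and $(r^w_{\R^k})^{-1}u\in\U_w(\R^k)$ have the same carrier cones. By Lemma~\ref{l1}(B), $w\preceq\mathbf 1$, so $\varepsilon^w=e^{w,\mathbf 1}(r^w_{\R^k})^{-1}$ is defined. Statement~2 of Theorem~\ref{t2} with $v=\mathbf 1$ completes the proof.
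\end{proof}

\section{The case of positive $\beta$}\label{s5}

\begin{proof}[Proof of Theorem~\ref{t4}]
If all $K_\beta$ equal $\{0\}$, take $u=0$. Otherwise, choose a sequence of pairs $(\beta_l,e_l)$, $l\ge1$, where $e_l\in K_{\beta_l}$ is a unit vector, such that for every $\beta$ the vectors $e_l$ with $\beta_l\le\beta$ are dense among the unit vectors of $K_\beta$. To construct it, fix a countable base of open sets of the unit sphere. For each member $O$, the set $I_O=\{\beta:K_\beta\cap O\ne\varnothing\}$ is an interval. If it is nonempty, take a sequence in $I_O$ such that every element of $I_O$ is at least as large as some term. Pair each term $\beta'$ with a vector in $K_{\beta'}\cap O$, and enumerate all the resulting pairs.

Put $p_l=1/(1-\beta_l)$ and define the finite measure $u$ by
\[
u(f)=\sum_{l=1}^\infty2^{-l}\sum_{t=1}^\infty e^{-lt^{p_l}}f(te_l).
\]
Fix $\alpha>1$ and $\beta\in[0,1)$, and let $p=1/(1-\beta)$.

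We first show that $K_\beta$ carries $u$. Let $\sigma$ be given by \eqref{gs} with $W\supset K_\beta$. If $\beta_l\le\beta$, then $\sigma(te_l)\le0$. The other indices contribute at most
\[
\sum_{l:\,p_l>p}2^{-l}\sum_{t=1}^\infty\exp(-lt^{p_l}+B^pt^p)
\]
to $\int e^\sigma\di u$. Each inner sum converges, and it is at most $\sum_te^{-t}$ when $l\ge B^p+1$. Thus $\int e^\sigma\di u<\infty$, and $u$ extends continuously to $S^\beta_\alpha(K_\beta)$. Every larger closed cone then carries $u$ as well.

Conversely, let a closed cone $K$ carry $u\in S^{\prime\beta}_\alpha(\R^k)$, and suppose that $K\not\supset K_\beta$. Then $e=e_l\notin K$ for some $l$ with $p_l\le p$. Choose a conic neighborhood $W$ of $K$ whose closure does not contain $e$. By homogeneity and compactness, there is an $\epsilon>0$ such that
\begin{equation}\label{sep}
\max(|x-te|,\delta_W(x))\ge\epsilon(t+|x|),\qquad x\in\R^k,\ t\ge0.
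\end{equation}
The space $S^0_\alpha(\R^k)$ is nontrivial and translation invariant \cite{GS}, so it contains a function $g$ with $g(0)=1$. A suitable dilation $h$ of $g(z)\overline{g(\bar z)}$ is nonnegative on $\R^k$ and satisfies
\[
h(0)=1,\qquad\log|h(z)|\le c-|x|^{1/\alpha}+b|y|
\]
for some $b,c\ge0$. Put $D=2c+l+3$, and choose $\lambda>0$ and $B\ge2b\lambda$ such that $(\lambda\epsilon)^{1/\alpha}\ge D$ and $(B\epsilon)^p\ge D$. For integers $t\ge1$, the functions
\[
f_t(z)=h\bigl(\lambda(z-te)/t\bigr)^{\lceil t^p\rceil}
\]
belong to $S^0_\alpha(\R^k)\subset S^\beta_\alpha(\R^k)$. They are nonnegative on $\R^k$ and $f_t(te)=1$, so
\begin{equation}\label{lower}
u(f_t)\ge2^{-l}e^{-lt^p}.
\end{equation}
Since $t^p\le\lceil t^p\rceil\le2t^p$ and $t^{p-1}B|y|\le t^p+(B|y|)^p$, we have
\[
\log|f_t(z)|\le(2c+1)t^p-t^p(\lambda|x-te|/t)^{1/\alpha}+(B|y|)^p.
\]
By \eqref{sep}, the choice of $\lambda$ and $B$, and the inequality $p\ge1/\alpha$,
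\[
t^p(\lambda|x-te|/t)^{1/\alpha}+(B\delta_W(x))^p\ge Dt^p(1+|x|/t)^{1/\alpha}\ge(D-1)t^p+|x|^{1/\alpha}.
\]
Therefore $|f_t|\le e^{-(l+1)t^p}e^\sigma$, where $\sigma$ is given by \eqref{gs} with $A=1$. As $K$ carries $u$, this implies $u(f_t)\le Ce^{-(l+1)t^p}$ with $C$ independent of $t$, which contradicts \eqref{lower} for large $t$. The theorem is proved.
\end{proof}

\end{document}
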